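\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Complex moments without Selberg's integral]{Complex moments of the derivative of a characteristic polynomial without Selberg's integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Hughes and Pearce-Crump for the complex moments of the derivative of the characteristic polynomial of a random unitary matrix at its eigenvalues. Apart from a phase, the $k$th moment is a polynomial in $k$ whose zeros can be read off from a Vandermonde determinant. We also find the corresponding moments in the hybrid model exactly, by Cramer's rule, and deduce their asymptotics without Fisher--Hartwig theory.
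\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Let $\tfrac12+i\gamma$ run over the non-trivial zeros of the Riemann zeta function, and let $N(T)$ count those with $0<\gamma\leq T$. Working under the Riemann Hypothesis, and with a suitable branch of the $k$th power, Hughes and Pearce-Crump \cite{HPC} made the following prediction.

\begin{conjecture}[Hughes--Pearce-Crump]\label{conj}
If $\Re(k)>-3$ then, as $T\to\infty$,
\[
\frac{1}{N(T)}\sum_{0<\gamma\leq T}\zeta'\left(\tfrac12+i\gamma\right)^k \sim \frac{1}{\Gamma(k+2)}\left(\log\frac{T}{2\pi}\right)^k .
\]
\end{conjecture}

The main theorem behind this prediction is an exact evaluation of the analogous moment for the characteristic polynomial
\begin{equation}\label{eq:Z}
Z(\theta,A)=\prod_{j=1}^N\left(1-e^{i(\theta_j-\theta)}\right)
\end{equation}
of a Haar-distributed $N\times N$ unitary matrix $A$ with eigenangles $\theta_1,\dots,\theta_N$. Our aim is to prove that theorem, for all $N$ and all $\Re(k)>-3$, using only Weyl's density, the binomial series and Vandermonde's determinant.

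The idea is that, once a factor $e^{i\pi k/2}$ is removed, the moment is a polynomial in $k$ which
\begin{itemize}
\item has degree at most $N-1$, by homogeneity;
\item vanishes at $k=-2,\dots,-N$, where a determinant acquires a column of ones;
\item equals $1$ at $k=0$, because Haar measure has mass $1$.
\end{itemize}
These facts determine it, and its zeros account for the factor $1/\Gamma(k+2)$.

We use the same branch as \cite{HPC}. Since $Z'(\theta_r,A)=i\prod_{j\neq r}(1-e^{i(\theta_j-\theta_r)})$, we set
\begin{equation}\label{eq:branch}
Z'(\theta_r,A)^k=e^{i\pi k/2}\prod_{j\neq r}\left(1-e^{i(\theta_j-\theta_r)}\right)^k,
\end{equation}
with the principal value taken in each factor.

\begin{remark}
We prove both random matrix theorems of \cite{HPC}; they are stated in Section~\ref{sect:results}. We do not revisit the arithmetic results of that paper, and we make no claim about Conjecture~\ref{conj} itself.
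\end{remark}

\section{Earlier approaches to moments of characteristic polynomials}\label{sect:previous}

Hughes, Keating and O'Connell \cite{HKO} observed that rotating one eigenvalue to $1$ turns a discrete moment into an integral over the other $N-1$ eigenvalues. We begin in the same way. In \cite{HPC} the resulting integral is brought to a form of Selberg's integral by a chain of substitutions due to Keating and Snaith \cite{KS}.

There are several known ways to avoid Selberg's integral, each proving a more general formula than the one needed here. Bourgade, Hughes, Nikeghbali and Yor \cite{BHNY} write the characteristic polynomial as a product of independent random variables, and Bourgade \cite{Bou} does so for its derivative at an eigenvalue. That route uses a recursive construction of Haar measure, the law of a matrix entry, and a separate argument to identify the branch of the logarithm. Alternatively, Heine's identity converts the integral into a pure Fisher--Hartwig determinant, of which B\"ottcher and Widom \cite{BW1} gave two elementary evaluations. One finds the zeros and poles, with multiplicities, of a rational function of the exponent. The other is an induction by column operations.

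The work closest to ours is the proof of the Morris constant term identity by Gessel, Lv, Xin and Zhou \cite{GLXZ}; for integers $k\geq-1$ our integral is a special case of that identity. The plan of viewing a constant term as a polynomial in one exponent, with zeros at negative integers, belongs to them and to Gessel and Xin \cite{GX}. In \cite{GLXZ} the zeros require a lemma of their own, and the normalisation uses the equal parameter case of Dyson's identity. What we add is that, for the present moment, writing the Vandermonde determinant in the variables $1-z_j$ displays all the zeros in one line. No integral or determinant is then left to evaluate.

For the hybrid model, the proof in \cite{HPC} rests on the theorem of Ehrhardt and Silbermann \cite{ES} on Toeplitz determinants with one Fisher--Hartwig singularity. We use the same Toeplitz determinant, but recognise it as a coefficient of a reciprocal power series. This is a classical formula, usually credited to Wronski, and is the simplest instance of the use of inverse matrices for symbols with non-zero winding number (see \cite{BW2}). Related Toeplitz determinants are used for integer moments in \cite{HPC2}.

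\section{The random matrix results behind Conjecture~\ref{conj}}\label{sect:results}

Write $\E_N$ for the Haar average over $U(N)$. In Section~\ref{sect:poly} we prove the following, which is Theorem~4 of \cite{HPC}.

\begin{theorem}[Hughes--Pearce-Crump]\label{thm:main}
For $N\geq1$ and $\Re(k)>-3$,
\[
\E_N\left[\frac1N\sum_{r=1}^N Z'(\theta_r,A)^k\right]
=e^{i\pi k/2}\prod_{\ell=2}^N\left(1+\frac{k}{\ell}\right)
=e^{i\pi k/2}\frac{\Gamma(N+k+1)}{N!\,\Gamma(k+2)} .
\]
As $N\to\infty$ this is asymptotic to $e^{i\pi k/2}N^k/\Gamma(k+2)$.
\end{theorem}

\begin{remark}
At $k=-2$ the quotient of Gamma functions is defined by continuity, and the moment is exactly zero for every $N\geq2$.
\end{remark}

The second result concerns the hybrid model of Gonek, Hughes and Keating \cite{GHK}. Fix $X\geq2$ and a smooth function $u\geq0$ of mass $1$ supported in $[e^{1/2},e]$; this covers every smoothing allowed in \cite{HPC}. With $E_1(z)=\int_z^\infty e^{-w}\,\dd w/w$ on its principal branch, put $U(z)=\int_1^e u(y)E_1(z\log y)\,\dd y$ and
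\[
Z_{N,X}(\theta,A)=\prod_{j=1}^N\exp\left(-\sum_{\ell\in\ZZ}U\big(i(\theta-\theta_j+2\pi\ell)\log X\big)\right),
\]
extended to $\theta=\theta_j$ by continuity. Lemma~\ref{lem:Poisson} below shows that
\begin{equation}\label{eq:factor}
Z_{N,X}(\theta,A)=Z(\theta,A)\prod_{j=1}^N\exp Q\big(e^{i(\theta_j-\theta)}\big),
\end{equation}
where $Q$ is the polynomial
\begin{equation}\label{eq:Q}
Q(z)=\sum_{1\leq m<\log X}\frac{z^m}{m}\int_{\exp(m/\log X)}^e u(y)\,\dd y .
\end{equation}
Since $Z(\theta_r,A)=0$, taking powers factor by factor as in \cite{HPC} gives
\begin{equation}\label{eq:branchX}
Z_{N,X}'(\theta_r,A)^k=Z'(\theta_r,A)^k\,e^{kQ(1)}\prod_{j\neq r}\exp\left(kQ\big(e^{i(\theta_j-\theta_r)}\big)\right).
\end{equation}

Let $[z^n]$ denote the coefficient of $z^n$ in a power series. In Section~\ref{sect:hybrid} we prove the next result, whose second line is Theorem~6 of \cite{HPC}.

\begin{theorem}\label{thm:hybrid}
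For $N\geq1$ and $\Re(k)>-3$,
\begin{align}
\E_N\left[\frac1N\sum_{r=1}^N Z_{N,X}'(\theta_r,A)^k\right]
&=\frac{e^{i\pi k/2}}{N}\,[z^{N-1}]\,\frac{e^{k(Q(1)-Q(z))}}{(1-z)^{k+2}}\label{eq:exact}\\
&=\left(\frac{e^{i\pi k/2}}{\Gamma(k+2)}+o(1)\right)N^k,\label{eq:asymp}
\end{align}
the last as $N\to\infty$ with $k$, $X$ and $u$ fixed.
\end{theorem}

Both exact formulae are trivial for $N=1$, so from now on we take $n=N-1\geq1$.

\section{The moment as a polynomial in $k$: Proof of Theorem~\ref{thm:main}}\label{sect:poly}

Denote the moment by $e^{i\pi k/2}M(k)$. By Weyl's formula \cite{Weyl}, the eigenangles have joint density
\[
\frac{1}{N!\,(2\pi)^N}\prod_{1\leq j<\ell\leq N}\left|e^{i\theta_j}-e^{i\theta_\ell}\right|^2 .
\]
This is invariant under permutations and rotations, so in \eqref{eq:branch} we may take $r=N$ and $\theta_N=0$. Put $z_j=e^{i\theta_j}$ and
\[
\Delta(z_1,\dots,z_n)=\prod_{1\leq j<\ell\leq n}(z_j-z_\ell),\qquad
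W=\frac{\Delta(z_1^{-1},\dots,z_n^{-1})}{z_1\cdots z_n}.
\]
On the unit circle $|1-z|^2=-(1-z)^2/z$, and hence
\begin{align*}
M(k)&=\frac{1}{N!}\int_{[0,2\pi]^n}|\Delta|^2\prod_{j=1}^n|1-z_j|^2(1-z_j)^k\,\frac{\dd\theta_j}{2\pi}\\
&=\frac{(-1)^n}{N!}\int_{[0,2\pi]^n}W\Delta\prod_{j=1}^n(1-z_j)^{k+2}\,\frac{\dd\theta_j}{2\pi}.
\end{align*}

For $\Re(k)>-3$ the function $(1-z)^{k+2}$ is integrable on the circle, and its Fourier series is its binomial series. (Let $t\uparrow1$ in $(1-tz)^{k+2}$. The convergence is dominated, because $\tfrac12|1-z|\leq|1-tz|\leq2$.) As $W\Delta$ is a Laurent polynomial, it follows that $M(k)$ equals
\begin{equation}\label{eq:CT}
P(k)=\frac{(-1)^n}{N!}\CT\left[W\Delta\prod_{j=1}^n(1-z_j)^{k+2}\right],
\end{equation}
where $\CT$ means the constant term after each power is expanded by the binomial series. Note that $P(k)$ is defined for every $k\in\CC$.

\smallskip
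\emph{The degree.} Since $W\Delta$ is homogeneous of degree $-n$, the constant term is a fixed linear combination of the products $\binom{k+2}{m_1}\cdots\binom{k+2}{m_n}$ with $m_1+\dots+m_n=n$. Thus $P$ is a polynomial of degree at most $n=N-1$.

\smallskip
\emph{The zeros.} Since $z_j-z_\ell=(1-z_\ell)-(1-z_j)$, the product $\Delta$ is the Vandermonde determinant of $1-z_1,\dots,1-z_n$. Therefore
\[
\Delta\prod_{j=1}^n(1-z_j)^{k+2}=\det\left((1-z_j)^{k+\ell}\right)_{1\leq j\leq n,\;2\leq\ell\leq N}.
\]
If $k\in\{-2,\dots,-N\}$ then one column consists of ones, so each term of the determinant is independent of some variable $z_j$. But every monomial of $W$ contains every variable to a negative power. The product has no constant term, and so $P(k)=0$.

\smallskip
\emph{The normalisation.} We have $P(0)=M(0)=\E_N[1]=1$.

\smallskip
The only polynomial with these three properties is
\[
P(k)=\prod_{\ell=2}^N\left(1+\frac k\ell\right)=\frac{\Gamma(N+k+1)}{N!\,\Gamma(k+2)}.
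\]
Since $\Gamma(N+k+1)/N!\sim N^k$, Theorem~\ref{thm:main} is proved. \qed

\section{The moments in the hybrid model: Proof of Theorem~\ref{thm:hybrid}}\label{sect:hybrid}

We use the factorisation \eqref{eq:factor} now, and verify it at the end of the section. Let
\[
H(z)=(1-z)^{k+2}e^{kQ(z)}=\sum_{m\geq0}h_mz^m,\qquad \frac{1}{H(z)}=\sum_{m\geq0}c_mz^m ,
\]
so that $h_0=1$, and set $h_m=0$ for $m<0$. The function $e^{kQ}$ is entire, so the derivation of \eqref{eq:CT} applies equally to \eqref{eq:branchX}. It shows that the required moment is
\begin{equation}\label{eq:CTX}
e^{i\pi k/2}e^{kQ(1)}\,\frac{(-1)^n}{N!}\CT\left[W\Delta\prod_{j=1}^nH(z_j)\right].
\end{equation}
Expanding both Vandermonde determinants gives
\[
W\Delta=\sum_{\sigma,\tau\in S_n}\sgn(\sigma\tau)\prod_{j=1}^nz_j^{\tau(j)-\sigma(j)-1},
\]
so, as in Heine's identity, the constant term in \eqref{eq:CTX} is
\[
\sum_{\sigma,\tau\in S_n}\sgn(\sigma\tau)\prod_{j=1}^nh_{\sigma(j)-\tau(j)+1}=n!\,\det(h_{a-b+1})_{1\leq a,b\leq n}.
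\]
On the other hand, $c_0,\dots,c_n$ satisfy the equations $\sum_{b=0}^nh_{a-b}c_b=\delta_{a,0}$ for $0\leq a\leq n$. This system is triangular with determinant $1$, and Cramer's rule gives
\[
c_n=(-1)^n\det(h_{a-b+1})_{1\leq a,b\leq n}.
\]
Hence \eqref{eq:CTX} equals $e^{i\pi k/2}e^{kQ(1)}c_n/N$, which is \eqref{eq:exact}.

For the asymptotics, write
\[
e^{k(Q(1)-Q(z))}=\sum_{j\geq0}g_jz^j,\qquad (1-z)^{-k-2}=\sum_{m\geq0}\beta_mz^m .
\]
The first series is entire and equals $1$ at $z=1$. If $k=-2$, the coefficient in \eqref{eq:exact} is $g_n=o(1/N)$, and \eqref{eq:asymp} follows. Otherwise no $\beta_m$ vanishes, and the ratios $\beta_{m-1}/\beta_m=m/(m+k+1)$ tend to $1$, so are bounded in modulus by some $C$. Thus $\beta_{n-j}/\beta_n$ tends to $1$ for each fixed $j$, and has modulus at most $C^j$ for $0\leq j\leq n$. Since $\sum_j|g_j|C^j<\infty$, dominated convergence yields
\[
\frac1N\sum_{j=0}^ng_j\beta_{n-j}\sim\frac{\beta_n}{N}=\frac{\Gamma(N+k+1)}{N!\,\Gamma(k+2)}\sim\frac{N^k}{\Gamma(k+2)},
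\]
which proves \eqref{eq:asymp}.

\begin{remark}
All we used about $Q$ is that it is a polynomial with $Q(0)=0$. Taking $Q=0$ gives a second proof of Theorem~\ref{thm:main}.
\end{remark}

It remains to justify \eqref{eq:factor}, which follows on putting $\vartheta=\theta-\theta_j$ in the next lemma. The statement is equivalent to Lemma~8 of \cite{HPC}; we derive it from Poisson summation.

\begin{lemma}\label{lem:Poisson}
Let $Q$ be given by \eqref{eq:Q}. For real $\vartheta\notin2\pi\ZZ$,
\[
-\sum_{\ell\in\ZZ}U\big(i(\vartheta+2\pi\ell)\log X\big)=\log\left(1-e^{-i\vartheta}\right)+Q\left(e^{-i\vartheta}\right),
\]
where the logarithm takes its principal value.
\end{lemma}

\begin{proof}
Put $L=\log X$. Let $\phi(t)=t^{-1}\int_1^{\exp(t/L)}u(y)\,\dd y$ for $t>0$, and $\phi(t)=0$ otherwise. Then $\phi$ is smooth, vanishes for $t\leq L/2$, and equals $1/t$ for $t\geq L$. For $\Re(s)>0$ and $y>1$ we have $E_1(sL\log y)=\int_{L\log y}^\infty e^{-st}\,\dd t/t$, so by Fubini's theorem
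\begin{equation}\label{eq:Laplace}
U(sL)=\int_{\RR}\phi(t)e^{-st}\,\dd t .
\end{equation}
The integrand is a Schwartz function of $t$, and Poisson summation gives
\[
\sum_{\ell\in\ZZ}U\big((s+2\pi i\ell)L\big)=\sum_{m\geq1}\phi(m)e^{-ms}=-\log\left(1-e^{-s}\right)-Q\left(e^{-s}\right).
\]
Now take $s=\varepsilon+i\vartheta$ and let $\varepsilon\downarrow0$. The function $U$ is continuous on $\CC\setminus(-\infty,0]$. Integrating \eqref{eq:Laplace} by parts twice bounds the $\ell$th term on the left by $(\vartheta+2\pi\ell)^{-2}\int_\RR|\phi''|$, uniformly in $\varepsilon$. We may therefore take the limit term by term, which proves the lemma and with it Theorem~\ref{thm:hybrid}.
\end{proof}

\end{document}
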